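\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A short proof of Barnard's bound for surface actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65}

\begin{abstract}
Barnard showed that a closed orientable surface group acting on a $\delta$-hyperbolic space with injectivity radius at least $\epsilon>0$ has standard generators that move some point a distance bounded in terms of $\delta$, $\epsilon$ and the genus. We prove this with one surgery on a spine and one estimate for geodesic polygons. The proof needs no completeness hypothesis and gives the optimal, logarithmic, dependence on $\epsilon$.
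\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem below, whose terms are explained in Section~\ref{sec:prelim}.

\begin{theorem}
Let $S$ be a closed orientable surface of genus $g\geq2$, and let $X$ be a geodesic space with $\delta$-thin triangles, $\delta>0$. If $\pi_1(S)$ acts on $X$ by isometries with injectivity radius at least $\epsilon>0$, then there are a standard generating set $\alpha_1,\ldots,\alpha_{2g}$ and a point $x\in X$ such that
$$
d(x,\alpha_ix)\leq D=N_g\,\delta\,\Big(38+4\log_2\big(g(1+\delta/\epsilon)\big)\Big)\qquad(1\leq i\leq 2g),
$$
where $N_g$ depends only on $g$.
\end{theorem}

The condition $\delta>0$ costs nothing, since $\delta$ may be increased. The existence of a bound $D(\delta,g,\epsilon)$ is due to Barnard~\cite{Bar}, who assumes that $X$ is ultracomplete and obtains a constant growing linearly in $1/\epsilon$. His result is an ingredient in Bowditch's finiteness theorem for atoroidal surface bundles~\cite{Bow}.

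Barnard's method is to bound the edges of a nearly shortest carrier graph, a tool that goes back to White~\cite{Whi}. One surgery shows that a long edge can run close only to another copy of itself in the boundary of a face. A second shows that the two copies are nearly aligned. From this he builds two disjoint short loops that cobound an annulus. An estimate on axes of isometries, which is where ultracompleteness enters, then provides a short arc across this annulus for a third surgery.

We keep Barnard's framework, his idea of exchanging an arc across an annulus, and his final passage from a short graph to standard generators. What changes is the annulus. Deleting the longest edge from a spine already leaves one, and any arc across it can replace that edge. So if the edge has length $L$, the two boundary curves lift to paths in $X$ that stay about $L$ apart. These curves need not be short. It is enough that they have boundedly many edges, for then thinness of polygons brings the two paths within $O(\log L)$ of each other, and $L$ is bounded. The first two surgeries, the short loops, the axes and the boundary at infinity all drop out.

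The polygon estimate is classical~\cite[6.1.C]{Gro}, and we include its proof. It has also been combined with shortest one-face graphs, or Wicks forms, in work on quadratic equations in hyperbolic groups; see Ol'shanskii~\cite{Ols} and Duncan and Fulthorp~\cite{DuF}.

There are analogues of the theorem for finitely presented one-ended groups, under further hypotheses on the action. Bowditch~\cite{Bow2} assumes acylindricity and uses actions on $\R$-trees; according to~\cite{Bar}, he handles compact surfaces by adapting Barnard's argument. Dahmani and Fujiwara~\cite{DaF} treat curve complexes by means of canonical cylinders. We use none of these results.

\section{Preliminaries}\label{sec:prelim}

A geodesic space $(X,d)$ has \emph{$\delta$-thin triangles} if each side of every geodesic triangle lies in the closed $\delta$-neighborhood of the other two. Geodesic segments are allowed to be points. The stable length of an isometry $h$ is $\|h\|=\lim_{i\to\infty}d(x,h^ix)/i$, which is independent of $x$. The \emph{injectivity radius} of an action is the infimum of $\|h\|$ over group elements $h\neq1$. Since $d(x,h^{ki}x)\leq i\,d(x,h^kx)$, we have
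\begin{equation}\label{eq:stable}
d(x,h^kx)\geq k\|h\|\qquad\text{for all }x\in X\text{ and }k\geq1.
\end{equation}

A \emph{standard generating set} is a tuple $\alpha_1,\ldots,\alpha_{2g}$ that generates $\pi_1(S)$ and satisfies $[\alpha_1,\alpha_2]\cdots[\alpha_{2g-1},\alpha_{2g}]=1$. We regard $\pi_1(S)$ as the deck group of the universal cover $\widetilde S$, and write $\widetilde Z$ for the full preimage of a set $Z\subseteq S$.

A \emph{spine} is a finite graph $\Gamma\subset S$, with loops and multiple edges allowed, whose complement is an open disk. A spine is connected, has Euler characteristic $1-2g$, and carries all of $\pi_1(S)$. If it has $n$ edges, cutting $S$ along it produces a $2n$-gon.

A \emph{carrier spine} $(\Gamma,\gamma)$ is a spine together with an equivariant map $\gamma\colon\widetilde\Gamma\to X$ that is a geodesic on each edge. Such maps exist because $\pi_1(S)$ acts freely on the vertices and on the edges of $\widetilde\Gamma$: choose the image of one vertex in each orbit, and then a geodesic for one edge in each orbit. The \emph{length} of an edge of $\Gamma$ is the length of the image of any of its lifts. Let $\ell(\Gamma,\gamma)$ be the sum of these lengths; it is unchanged by subdividing edges. We call $(\Gamma,\gamma)$ \emph{$\delta$-minimal} if
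$$
\ell(\Gamma,\gamma)\leq\ell(\Gamma',\gamma')+\delta
$$
for every carrier spine $(\Gamma',\gamma')$. Since lengths are nonnegative and $\delta>0$, there is a $\delta$-minimal carrier spine.

\section{Main Proposition}\label{sec:prop}

\begin{proposition}
Under the hypotheses of the theorem, let $(\Gamma,\gamma)$ be a $\delta$-minimal carrier spine with $n$ edges and no vertex of valence one. Then each edge has length at most
$$
\delta\,\Big(26+4\log_2\big(n(1+\delta/\epsilon)\big)\Big).
$$
\end{proposition}

The proof occupies this section. Let $e$ be a longest edge and $L$ its length; we may assume $L\geq\delta$. Let $\Gamma_0$ be $\Gamma$ with the interior of $e$ removed.

Cut $S$ along $\Gamma$ to get a $2n$-gon $P$. As $S$ is orientable, $\partial P$ runs over $e$ once in each direction. These two sides of $P$ are not adjacent, since a common corner would give a vertex of valence one. We may therefore identify $P$ with $[0,1]\times[0,1]$ so that the copies of $e$ are the vertical sides and $(0,t)$ is glued to $(1,t)$. Making this one gluing gives an annulus $A=(\R/\Z)\times[0,1]$ and a map $q\colon A\to S$. This map takes $\partial A$ to $\Gamma_0$ and takes the interior of $A$ homeomorphically onto $S\setminus\Gamma_0$. Choose a lift $\tilde q\colon\R\times[0,1]\to\widetilde S$. Then
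$$
\tilde q(s+1,t)=h\,\tilde q(s,t),
$$
where $h\in\pi_1(S)$ is represented by the core of $A$, a simple closed curve crossing $\Gamma$ exactly once.

We claim that $h\neq1$. Otherwise the core bounds a disk in $S$. The part of $\Gamma$ in this disk is a finite graph with exactly one vertex of valence one, namely the crossing point, so it contains a circle. This circle separates $S$, which is impossible because $S\setminus\Gamma$ is connected. Hence $h\neq1$ and $\|h\|\geq\epsilon$.

The map $F=\gamma\circ\tilde q$ is defined on the ladder $(\R\times\{0,1\})\cup(\Z\times[0,1])$, and it sends every rung to a geodesic of length $L$. Minimality keeps the images of the two rails apart.

\begin{lemma}\label{lem:rails}
For all $a,b\in\R$ we have $d\big(F(a,0),F(b,1)\big)\geq L-\delta$.
\end{lemma}

\begin{proof}
The straight segment $\tilde c$ from $(a,0)$ to $(b,1)$ has just one point at each height. It therefore projects to an embedded arc $c$ crossing $A$, however large $|a-b|$ is. The complement of $c$ in the interior of $A$ is an open disk. Thus $\Gamma'=\Gamma_0\cup q(c)$ is a spine, once the endpoints of the new edge $q(c)$ are declared to be vertices. Let $\gamma'$ agree with $\gamma$ on $\widetilde\Gamma_0$, let it send the lift $\tilde q(\tilde c)$ of the new edge to a geodesic from $F(a,0)$ to $F(b,1)$, and extend it equivariantly. Then $(\Gamma',\gamma')$ is a carrier spine with
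$$
\ell(\Gamma',\gamma')=\ell(\Gamma,\gamma)-L+d\big(F(a,0),F(b,1)\big),
$$
and the lemma follows from $\delta$-minimality.
\end{proof}

Hyperbolicity enters only through the next lemma, which is proved in Section~\ref{sec:lem}.

\begin{lemma}\label{lem:polygon}
Let $j\geq1$ be an integer. If a path in $X$ consists of at most $2^j$ geodesic segments, then every geodesic joining its endpoints lies in its closed $j\delta$-neighborhood.
\end{lemma}

Put
$$
k=\lceil 4L/\epsilon\rceil,\qquad j=\lceil\log_2(2nk)\rceil.
$$
The rectangle $[0,k]\times[0,1]$ is a row of $k$ copies of $P$, so $F$ takes its boundary to a closed path made of at most $2nk$ geodesic segments. The bottom corners go to $x=F(0,0)$ and $h^kx$, which are at least $k\epsilon\geq4L$ apart by~\eqref{eq:stable}. Let $m$ be the midpoint of a geodesic joining them. Apply Lemma~\ref{lem:polygon} to each of the two routes around the rectangle between these corners. We obtain a point $y$ in the image of the bottom side, and a point $z$ in the image of one of the other three sides, both within $j\delta$ of $m$.

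If $z$ comes from the top side, Lemma~\ref{lem:rails} gives $L-\delta\leq d(y,z)\leq2j\delta$. If it comes from a vertical side, then it is within $L$ of $x$ or of $h^kx$, so $j\delta\geq d(m,z)\geq2L-L=L$. In either case
\begin{equation}\label{eq:main}
L\leq(2j+1)\delta.
\end{equation}

Since $j$ grows only logarithmically with $L$, this bounds $L$. To get the stated constant, write $\lambda=L/\delta\geq1$ and $M=n(1+\delta/\epsilon)$. Then $k\leq4\lambda(1+\delta/\epsilon)$, so $2nk\leq8\lambda M$ and
$$
j\leq1+\log_2(8\lambda M)=6+\log_2(\lambda/4)+\log_2M\leq6+\lambda/4+\log_2M.
$$
Now~\eqref{eq:main} gives $\lambda\leq13+\lambda/2+2\log_2M$, that is, $\lambda\leq26+4\log_2M$. This proves the proposition.\qed

\section{Proof of Lemma~\ref{lem:polygon}}\label{sec:lem}

This is the usual bisection argument; compare~\cite[III.H.1.6]{BH}. After adding constant segments, we may assume that there are exactly $2^j$. The case $j=1$ is the thin triangle condition. For $j>1$, divide the path into two paths of $2^{j-1}$ segments, and join the endpoints of each by a geodesic. The given geodesic lies within $\delta$ of the union of these two geodesics, and by induction they lie within $(j-1)\delta$ of the path.\qed

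\section{Proof of the Theorem}\label{sec:thm}

We finish as in~\cite[Section~5]{Bar}. Among all $\delta$-minimal carrier spines, choose $(\Gamma,\gamma)$ with the smallest number $n$ of edges. A vertex of valence one could be deleted along with its edge. At a vertex of valence two the incident edges would be distinct, since $\Gamma$ is connected and is not a circle, and they could be merged into one edge whose lifts are sent to geodesics. Either move gives a carrier spine with fewer edges and no greater length. So every vertex has valence at least three, and there are at most $2n/3$ vertices. Hence $1-2g=\chi(\Gamma)\leq-n/3$, or $n\leq6g-3$. As $n<8g$, the proposition bounds the length of every edge by
$$
B=\delta\,\Big(38+4\log_2\big(g(1+\delta/\epsilon)\big)\Big).
$$

A spine with at most $6g-3$ edges arises from a pairing of the sides of a polygon with at most $12g-6$ sides. Up to homeomorphisms of $S$, there are therefore only finitely many such spines. In one spine of each type, fix a vertex and $2g$ edge loops based there that represent a standard generating set. Let $N_g$ be the greatest combinatorial length of any of these loops; it depends only on $g$.

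Homeomorphisms take standard generating sets to standard generating sets. So $\Gamma$ contains edge loops $a_1,\ldots,a_{2g}$ at some vertex $v$, each of combinatorial length at most $N_g$, that represent a standard generating set of $\pi_1(S,v)$. Choose a lift $\tilde v$ of $v$. The lift of $a_i$ starting at $\tilde v$ ends at $\alpha_i\tilde v$, where $\alpha_1,\ldots,\alpha_{2g}$ is a standard generating set of the deck group. Applying $\gamma$ to this lift and setting $x=\gamma(\tilde v)$, we get $d(x,\alpha_ix)\leq N_gB=D$.\qed

\begin{remark}
The proof uses $\|h\|\geq\epsilon$ only for elements represented by essential simple closed curves.

For fixed $g$ and $\delta$, the growth rate $\log(1/\epsilon)$ of $D$ as $\epsilon\to0$ cannot be improved. After rescaling, it suffices to see this for the action on $\mathbf{H}^2$ given by a hyperbolic metric on $S$ whose shortest closed geodesic has length $\epsilon$. By the collar theorem~\cite[Theorem~4.1.1]{Bus}, the $w$-neighborhood of this geodesic is an annulus for $w=\operatorname{arcsinh}\big(1/\sinh(\epsilon/2)\big)\sim\log(1/\epsilon)$. Loops of length less than $w$ with a common basepoint lie in an open ball of radius $w/2$. Such a ball either misses the geodesic or lies in the annulus, so these loops cannot generate $\pi_1(S)$.
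\end{remark}

\end{document}
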